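# Coherence for symmetric monoidal bicategories, one letter at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Gurski–Osorno coherence theorem: every diagram of 2-cells in a free symmetric monoidal bicategory commutes. The proof is an induction that moves one letter to the end of a word. Each axiom becomes a linear equation in an abelian group, and these equations are solved one unknown at a time. Coherence for braided monoidal bicategories is not used.

## 1. Introduction

Let 𝒮(X) be the free symmetric monoidal bicategory on a set X, in the fully weak sense of [GO]. A 1-cell has an *underlying permutation*. This is its image under the strict functor to the disjoint union of the symmetric groups that sends each generator to the object 1.

**Theorem.** *Let f and g be parallel 1-cells of 𝒮(X). If they have the same underlying permutation, there is exactly one 2-cell f ⇒ g, and it is invertible. Otherwise there is none. In particular, every diagram of 2-cells in 𝒮(X) commutes.*

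This is the main theorem of Gurski and Osorno [GO], together with its extension from one generator to any set of generators.

**Previous work.** The proof in [GO] has three main ingredients:

- Gurski's coherence theorem for braided monoidal bicategories [G1], which rests on the asphericity of planar configuration spaces and the Carter–Saito classification of braid movie moves [CS];
- the El-Rifai–Morton theory of positive braids [EM];
- a confluence argument for a rewriting system on positive braids with marked crossings.

Schommer-Pries's stronger strictification theorem [SP] builds on [GO]. Houston [Ho, Theorem 4.2] had earlier treated positive 1-cells in free braided Gray monoids by rewriting. Recently Stenzel [St] identified symmetric monoidal bicategories, up to equivalence, with E∞-algebras in bicategories, using ∞-operads and the additivity theorem. The proof in [GO] is the simplest previous proof of the Theorem that I know.

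**What is new.** The proof below needs none of the three ingredients. It uses no topology, no braid groups, no confluence argument, and not even the Coxeter presentation of the symmetric group. All of these are replaced by the induction in §4, which works directly from the axioms.

The only outside input is the standard passage from monoidal bicategories to Gray monoids, recalled in §5. The earlier proof also depends on monoidal coherence. This passage does not contain the difficulty: it applies equally to sylleptic monoidal bicategories, for which the Theorem is false.

The method has classical sources. Removing one strand at a time goes back to Artin's combing of braids. The defect of §3 is the usual obstruction cocycle. Cancelling generators against relations is Tietze's method, used for coherent presentations in [GGM].

## 2. Symmetric Gray monoids

We write ∘ for composition of 1-cells and for whiskering, · for vertical composition, and juxtaposition for the tensor product. The unit object is I.

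A *symmetric Gray monoid* is a symmetric monoidal bicategory whose underlying monoidal bicategory is a Gray monoid (see [BN, DS]). No unit conditions are imposed on the braiding R_{A,B}: AB → BA. As in [GO], we always take the adjoint inverse of R_{A,B} to be R_{B,A}, with unit and counit given by the syllepsis. The symmetry axiom is exactly the triangle identity, and the definition of a symmetric monoidal functor does not depend on this choice.

Thus we have a 2-category with strictly associative and unital 2-functors A(–) and (–)A. For f: A → A′ and g: B → B′ there are invertible *structure cells*:

- Σ(f,g): fB′ ∘ Ag ⇒ A′g ∘ fB
- R(f,B): R_{A′,B} ∘ fB ⇒ Bf ∘ R_{A,B}
- R(A,g): R_{A,B′} ∘ Ag ⇒ gA ∘ R_{A,B}
- H(A|B,C): BR_{A,C} ∘ R_{A,B}C ⇒ R_{A,BC}
- H(A,B|C): R_{A,C}B ∘ AR_{B,C} ⇒ R_{AB,C}
- v(A,B): R_{B,A} ∘ R_{A,B} ⇒ 1

The first three are *additive* in each 1-cell variable: they send identities to identities, and composites to the evident pastings. Moreover

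(G) UΣ(f,g)V = Σ(Uf,gV) and Σ(fU,g) = Σ(f,Ug).

We now list the other axioms that we use. Each equates two vertical composites. We write the factors in the order in which they are applied, separated by +. A minus sign denotes an inverse. Whiskering by 1-cells is suppressed, but tensoring with objects is shown. Let α: f ⇒ f′, β: g ⇒ g′ and k: C → C′.

*Naturality in 2-cells.*

- (N1) αB′ + Σ(f′,g) = Σ(f,g) + αB
- (N2) Aβ + Σ(f,g′) = Σ(f,g) + A′β
- (N3) αB + R(f′,B) = R(f,B) + Bα
- (N4) Aβ + R(A,g′) = R(A,g) + βA

*H and v are modifications.*

- (M1) H(A|B′,C) + R(A,gC) = R(A,g)C − Σ(g,R_{A,C}) + H(A|B,C)
- (M2) H(A|B,C′) + R(A,Bk) = Σ(R_{A,B},k) + B R(A,k) + H(A|B,C)
- (M3) H(A′,B|C) + R(fB,C) = −Σ(f,R_{B,C}) + R(f,C)B + H(A,B|C)
- (M4) H(A,B′|C) + R(Ag,C) = A R(g,C) + Σ(R_{A,C},g) + H(A,B|C)
- (M5) H(A,B|C′) + R(AB,k) = A R(B,k) + R(A,k)B + H(A,B|C)
- (M6) v(A′,B) = R(f,B) + R(B,f) + v(A,B)

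*The four braiding axioms.*

- (B1) H(A|B,C)D + H(A|BC,D) = B H(A|C,D) + H(A|B,CD)
- (B2) A H(B,C|D) + H(A,BC|D) = H(A,B|D)C + H(AB,C|D)
- (B3) Σ(R_{A,C},R_{B,D}) + H(A,B|C)D + C H(A,B|D) + H(AB|C,D) = A H(B|C,D) + H(A|C,D)B + H(A,B|CD)
- (B4) H(A|B,C) − R(A,R_{B,C}) − H(A|C,B) = H(B,A|C) + R(R_{A,B},C) − H(A,B|C)

*One syllepsis axiom, and the symmetry axiom.*

- (S1) H(A|B,C) + H(B,C|A) + v(A,BC) = B v(A,C) + v(A,B)C
- (S2) v(A,B) = v(B,A), as cells R_{A,B} ∘ R_{B,A} ∘ R_{A,B} ⇒ R_{A,B}

In [GO], (S1) is displayed in an equivalent form using mates.

Let ℱ(X) be the free symmetric Gray monoid on X. Its objects are the words in X, with I the empty word. Its 1-cells are the paths of *edges* U R_{A,B} V, with one edge for each quadruple of possibly empty words (U,A,B,V). Its 2-cells are the composites of whiskered cells UαV and their inverses, with α a structure cell, modulo the axioms. Every 2-cell is invertible, and v makes every 1-cell an equivalence.

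For a finite set J ⊆ X, let T_J be the full sub-2-category of ℱ(X) on the words that list the elements of J without repetition. The heart of the Theorem is the following statement.

**Proposition.** *Between any two parallel 1-cells of T_J there is exactly one 2-cell.*

## 3. Cones and defects

A *cone* on T_J consists of:

- an object N;
- a 1-cell s_W: W → N for each object W;
- a 2-cell θ_e: s_{W′} ∘ e ⇒ s_W for each edge e: W → W′.

No equations are required. We extend θ to paths by θ_1 = 1 and θ_{g∘f} = θ_f · (θ_g ∘ f).

The group M = Aut(1_N) is abelian by the Eckmann–Hilton argument, and we write it additively. Since s_W is an equivalence, z ↦ z ∘ s_W is an isomorphism M → Aut(s_W). Define the *defect* [α] ∈ M of a 2-cell α: f ⇒ f′: W → W′ by

θ_{f′} · (s_{W′} ∘ α) · θ_f⁻¹ = [α] ∘ s_W.

**Lemma 1.**

(a) *The defect is additive under vertical composition and is unchanged by whiskering with 1-cells.*

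(b) *Suppose some cone gives defect 0 to every cell UαV of T_J with α a structure cell. Then the Proposition holds for J.*

(c) *Suppose an edge e occurs exactly once in the boundary of α, or that α has the form e ∘ e ⇒ e. Given the s_W, and given θ on the other edges of that boundary, we can choose θ_e so that [α] = 0.*

*Proof.* (a) Additivity is immediate. In the formula for [h ∘ α], the two copies of θ_h cancel by the interchange law. For h: V → W, the formula for [α ∘ h] gives θ_h · ([α] ∘ s_W ∘ h) · θ_h⁻¹. By interchange this equals [α] ∘ s_V.

(b) By (a), every 2-cell α: f ⇒ f′ has defect 0, that is, s_{W′} ∘ α = θ_{f′}⁻¹ · θ_f. Since s_{W′} is an equivalence, this equation has exactly one solution α for any parallel f and f′.

(c) In the first case, θ_e occurs once in the equation θ_{f′} · (s_{W′} ∘ α) = θ_f. It is whiskered by an equivalence and the other factors are invertible, so we can solve for it. In the second case α = γ ∘ e for a unique γ: e ⇒ 1, and we apply the first case to γ. ∎

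By (a), **each axiom of §2, tensored on both sides with words so that it lies in T_J, is a linear equation between defects.**

## 4. Proof of the Proposition

We verify the hypothesis of Lemma 1(b) by induction on |J|.

### The empty set

T_∅ has one object I and one edge r = R_{I,I}. Take s_I = 1 and choose θ_r: r ⇒ 1 so that [H(I|I,I)] = 0.

Apply (N1), (N3) and (N4) to the 2-cell θ_r. They show that Σ(r,g), R(r,I) and R(I,r) have defect 0, and additivity extends this from r to all 1-cells. Now (B3) reads 2[H(I,I|I)] = [H(I,I|I)], so this defect is 0. Finally (S1) reads [v(I,I)] = 2[v(I,I)], so this defect is 0 too.

### Choosing the cone

Fix x ∈ J and assume the Proposition for J∖{x}. From now on all words consist of distinct letters of J. A word or cell is *marked* if it involves x, and *plain* otherwise. **The letters a, b, c, u, w denote plain words, possibly empty, and p, q denote plain 1-cells.**

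Any two objects of T_{J∖{x}} are joined by a path, so by induction it has a cone (N′,s′,θ′). All defects of this cone vanish, by uniqueness of 2-cells. Put

N = N′x, s_{ux} = s′_u x, s_{uxw} = s_{uwx} ∘ uR_{x,w} for w ≠ I.

The edges of *type 0* are those of the forms px and uR_{x,w} with w ≠ I. On the former put θ_{px} = θ′_p x. On the latter let θ be the identity.

Every other marked edge e occurs exactly once in the following table, in which p and q are edges. The table assigns to e a type and a 2-cell τ(e).

| Type | Edge e | Cell τ(e) |
|---|---|---|
| 1 | uR_{x,I} | uH(x\|I,I) |
| 2 | pxw, w ≠ I | Σ(p,R_{x,w}) |
| 3 | uxq | uR(x,q) |
| 4 | uR_{x,b}w, w ≠ I | uH(x\|b,w) |
| 5 | uR_{ax,b}w, a ≠ I | uH(a,x\|b)w |
| 6 | uR_{axc,b}w, c ≠ I | uH(ax,c\|b)w |
| 7 | uR_{b,axc}w | u v(axc,b)w |

In type 1, τ(e) has the form e ∘ e ⇒ e. In the other types, e occurs once in the boundary of τ(e), and all other edges of that boundary have smaller type. Using Lemma 1(c) in order of type, choose θ_e for these edges of T_J so that

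[τ(e)] = 0.

This completes the cone.

The types and the cells τ(e) also make sense for marked edges that use only some of the letters of J. Tensoring on the left preserves the type, and τ(ue) = uτ(e). In types 5–7 we also have τ(ew) = τ(e)w.

For α plain, we have

(∗) [αx] = 0, [uR(x,q)] = 0, [uH(x|b,w)] = 0,

whenever these cells lie in T_J. The first equation is inherited from the cone θ′. The second follows from type 3 and additivity. The third is type 4 when w ≠ I. For w = I, axiom (B1) at (A,B,C,D) = (x,b,I,I) gives [uH(x|b,I)] = [ubH(x|I,I)], which is 0 by type 1.

### All defects vanish

Call a 2-cell α *null* if [UαV] = 0 for all words U, V such that UαV lies in T_J. A null cell stays null when tensored with words. By construction, τ(e) is null in types 5–7. We must show that every structure cell is null. By additivity, we may take its 1-cell arguments to be edges whenever this is convenient.

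**Step 1. Σ(p,e) is null for every marked edge e.**

By (G), it suffices to show that [Σ(p,e)] = 0 when this cell lies in T_J. We induct on the type of e.

In type 0 the cell is Σ(p,qx) = Σ(p,q)x or Σ(p,uR_{x,w}) = Σ(pu,R_{x,w}). These have defect 0 by (∗) and by type 2, respectively.

In the other types, apply (N2) with f = p and β = τ(e). The terms Aβ = τ(Ae) and A′β = τ(A′e) have defect 0. Hence Σ(p,–) has the same defect on the source and the target of τ(e). Expand both by additivity. Edges of smaller type contribute 0, and what remains is [Σ(p,e)] = 0.

**Step 2. Every plain 2-cell is null.**

We must treat αxw and uxα for α plain. By (N1) with g = R_{x,w} and Step 1, we have [αxw] = [αwx] = 0. By (N4) with A = x and (∗), we have [uxα] = [uαx] = 0.

**Step 3. H(x|b,c), R(x,q) and Σ(R_{x,b},q) are null.**

Take A = x in the following axioms, and tensor on the left with u.

- (B1) with (B,C,D) = (b,c,w) contains the term uH(x|b,c)w.
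- (M1) with g = q and C = w contains the term uR(x,q)w.
- (M2) with B = b and k = qw contains the term uΣ(R_{x,b},q)w.

In each case every other term has defect 0, by (∗) or Step 1.

**Step 4. Every Σ(f,g) is null.**

By Steps 1 and 2 and (G), it remains to show that [Σ(e,q)] = 0 for a marked edge e. If e has type at most 4, it has the form pxw, uxp or uR_{x,b}w. Then Σ(e,q) is, respectively,

Σ(p,xwq), uxΣ(p,q), or uΣ(R_{x,b},wq).

These have defect 0 by Steps 1, 2 and 3. In types 5–7, apply (N1) to the null cell α = τ(e) and induct on the type, as in Step 1.

**Step 5. Every H(U,V|b) is null.**

Fix b and write h(U,V) = H(U,V|b). Axiom (B2) reads

U h(V,W) + h(U,VW) = h(U,V)W + h(UV,W).

The plain h's are null by Step 2. The triples (I,I,W) and (U,I,I) show that h(I,W) and h(U,I) are null. Together with types 5 and 6, this shows that h(a,x) and h(ax,c) are null for all a and c. Now use three more triples, in order:

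- (u,a,x) shows that h(u,ax) is null;
- (u,ax,c) shows that h(u,axc) is null;
- (ax,c,w) shows that h(axc,w) is null.

The last two cover every position of x.

**Step 6. Every H(W|b,c) and every R(W,q) is null.**

This holds for W plain by Step 2, and for W = x by Step 3. If it holds for U and for V, then it holds for UV. Indeed, in (B3) and (M5) with (A,B) = (U,V), all the remaining terms are null by Steps 4 and 5.

**Step 7. Every R(f,b) is null.**

For f plain this is Step 2. For f = R_{x,c}, use (B4) at (A,B,C) = (x,c,b). Its other five terms are null by Steps 3 and 5.

By (M3), (M4) and Steps 4 and 5, if R(f,b) is null then so is R(UfV,b). This covers all edges of type at most 4. In types 5–7, apply (N3) to the null cell α = τ(e) and induct on the type.

**Step 8. The remaining structure cells are null.**

Every v(W,b) is null by type 7 and Step 2. By (S2), every v(A,B) is therefore null.

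By (S1), H(A|B,C) is now null if and only if H(B,C|A) is. If A is marked, the former is null by Step 6. If A is plain, the latter is null by Step 5. So both are always null.

By (M6), R(f,B) is null if and only if R(B,f) is. If B is plain, the former is null by Step 7. If B is marked, the latter is null by Step 6. So both are always null.

All structure cells are null, and Lemma 1(b) completes the induction. ∎

## 5. Proof of the Theorem

Two formal steps remain: allowing repeated letters, and passing from ℱ(X) to 𝒮(X).

**Lemma 2.** *The Theorem holds with ℱ(X) in place of 𝒮(X).*

*Proof.* Let f, g: W → W′, where W has length n. Put J = {1,…,n}, and let ℓ: ℱ(J) → ℱ(X) be the strict functor sending i to the i-th letter of W.

An edge is determined by its source word and three cut positions. Hence f and g lift uniquely along ℓ to paths f̃ and g̃ in T_J starting at the word 12…n. The targets of these lifts record the underlying permutations of f and g.

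Each cell UαV with α a structure cell lifts in the same way, once its source word has been labelled. By uniqueness of path lifting, these lifts can be whiskered and composed. So every 2-cell f ⇒ g is the image of a 2-cell f̃ ⇒ g̃.

If the permutations differ, then f̃ and g̃ are not parallel, so there is no 2-cell f ⇒ g. If they agree, the Proposition gives exactly one 2-cell f̃ ⇒ g̃, and its image is the only 2-cell f ⇒ g. ∎

The next lemma is standard. It combines the Gordon–Power–Street theorem, transport of structure [G2, §5], and a special case of the cofibrancy theorem of [SP]. That case says that a symmetric monoidal functor out of 𝒮(X) is equivalent to a strict one. We recall the argument to show that it involves no braided or symmetric coherence.

**Lemma 3.** *There are a symmetric Gray monoid 𝒢 and a strict symmetric monoidal functor Ψ: 𝒮(X) → 𝒢 that is locally fully faithful.*

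*Proof.* By [GPS], every monoidal bicategory admits a monoidal biequivalence to a Gray monoid. Let Φ: 𝒮(X) → 𝒢 be one, with constraints χ: ΦA ⊗ ΦB → Φ(A⊗B) and ι: I → ΦI.

Transport the symmetric structure along Φ. The braiding of 𝒢 is obtained by conjugating that of 𝒮(X) by Φ and χ. The cells H and v of 𝒢 are then uniquely determined by requiring Φ to be a symmetric monoidal functor. Each axiom for 𝒢 is a conjugate of the image of the same axiom for 𝒮(X).

Let Ψ be the strict symmetric monoidal functor that agrees with Φ on X. It suffices to give a pseudonatural equivalence ε: Ψ → Φ.

The objects and 1-cells of 𝒮(X) are freely generated, so we can define ε recursively. Put ε_x = 1 for x ∈ X, ε_I = ι, and ε_{A⊗B} = χ ∘ (ε_A ⊗ ε_B). Define ε_f: ε_B ∘ Ψf ≅ Φf ∘ ε_A as follows.

- For identities and composites, use the formulas that pseudonaturality requires.
- For f ⊗ g, paste ε_f ⊗ ε_g with the naturality cell of χ.
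- For an associator, unitor or braiding, paste the corresponding modification of Φ with the naturality cell of that constraint at the components of ε. For their adjoints, take mates.

The 2-cells with respect to which ε is natural are closed under composition, inversion and tensor product. They include all the generators:

- the constraint cells of composition and of ⊗, because Φ is a pseudofunctor and χ is pseudonatural;
- the naturality cells of the associator, unitors and braiding, by the modification axioms for the data of Φ;
- the units and counits of the adjoint equivalences, by the choice of mates, and hence the naturality cells of the adjoints;
- the pentagonator, the middle 2-unitor, the two cells H, and v, by the five axioms of a symmetric monoidal functor;
- the left and right 2-unitors, which the unit axioms of a monoidal bicategory express in terms of the preceding cells.

So Ψ is equivalent to the biequivalence Φ. ∎

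*Proof of the Theorem.* Let Q: 𝒮(X) → ℱ(X) be the strict functor that is the identity on X. It preserves underlying permutations. By freeness, Ψ factors through Q. For parallel 1-cells f and g we therefore have maps of sets of 2-cells

Hom(f,g) → Hom(Qf,Qg) → Hom(Ψf,Ψg).

Their composite is bijective by Lemma 3, so the first set is a retract of the second. By Lemma 2, the second set has one element if the permutations of f and g agree, and is empty otherwise. The same then holds for the first set. All 2-cells of 𝒮(X) are invertible because its generating 2-cells are. ∎
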